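\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[The leading error term of the Fourier modal method]{The leading error term of the Fourier modal method for the electromagnetic scattering by biperiodic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{78A45, 65N15, 65N35, 35Q61}

\keywords{Maxwell's equations, biperiodic structures, Fourier modal method, factorization rules, truncated DtN map, asymptotic error expansion.}

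\begin{abstract}
Consider the diffraction of an electromagnetic plane wave by a biperiodic structure made of dielectrics and absorbing metals. The Fourier modal method truncates both the field and the Dirichlet-to-Neumann map at a wavenumber $N$. We determine the leading term of its error. If the fields are piecewise $H^s$ with $s>1/2$, then $N$ times the error in a Rayleigh coefficient converges to an integral over the material interfaces, which may be curved. For Laurent's rule the density is explicit and contains the logarithm of the contrast. For Li's rule it is given by a problem on the real line, which we solve in closed form for one-dimensional gratings. Li's rule improves the error to $O(N^{-2s})$ for structures built from axis-parallel boxes. For smooth inclusions and circular pillars it is exactly of first order, except at a discrete set of contrasts. The proof combines a duality argument based on the Helmholtz decomposition with a blow-up at the interfaces.
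\end{abstract}

\maketitle

\section{Introduction}

Diffraction gratings, photonic crystal slabs and metasurfaces are periodic arrangements of a few homogeneous materials. A standard tool for their simulation is the Fourier modal method, also called rigorous coupled-wave analysis \cite{MG}. The field is expanded in finitely many Fourier modes in the periodic directions, the resulting differential equations are solved in the vertical direction, and the radiation condition is imposed on the retained modes. This paper concerns the error that the truncation produces in the Rayleigh coefficients. The question is delicate because the permittivity is discontinuous, and its product with a truncated field can be formed in more than one way.

The direct way is known as Laurent's rule. It was observed to converge slowly in TM polarization \cite{LH}. Lalanne and Morris \cite{LM} and Granet and Guizal \cite{GG} found a much faster variant. L.~Li explained it through the factorization of Fourier series \cite{Li96} and extended it to crossed gratings \cite{Li97}; we call this version Li's rule. Computations indicate that the gain is limited by edge singularities \cite{LG} and is largely lost on oblique interfaces \cite{PNGT}. The latter difficulty motivates methods that use a normal vector field \cite{PN}.

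The mathematical theory is much less complete, as discussed in \cite{Li01, HS}. The closest results are those of Civiletti, Lakhtakia and Monk \cite{CLM1, CLM2}, who treated the method as a Galerkin scheme and proved error bounds for the two scalar polarizations in two dimensions. Rathsfeld \cite{Ra} analyzed the scattering matrix version in two dimensions, and Norton and Scheichl \cite{NS} studied plane wave expansions for a related eigenvalue problem. These works bound the error from above. To our knowledge, it has remained open to find the true order and the leading constant for either rule, and to decide for which structures Li's rule has the higher order.

Our starting point is an idea of P.~Li and Yuan \cite{LY} for the adaptive finite element method in elastic gratings. There the Dirichlet-to-Neumann (DtN) map is truncated, its high modes are shown to have a favorable sign, and the remaining terms are absorbed by a duality argument built on the Helmholtz decomposition; see also Schatz \cite{Sch}. We apply this scheme to a truncation that acts in the whole domain. It gives stability, and it represents the error as a product of two small quantities. We then compute the limit of this product.

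The paper has three goals. The first is to prove that, for piecewise regular fields, the error in a Rayleigh coefficient equals $c/N+o(1/N)$, where $N$ is the cutoff wavenumber and $c$ is an integral over the interfaces $\Sigma$. For Laurent's rule,
\[
c=-\frac{k^2}{\pi}\int_\Sigma \max(|\nu_1|,|\nu_2|)\Big(\frac1{\eps^-}-\frac1{\eps^+}\Big)\log\frac{\eps^+}{\eps^-}\;D_\nu\overline{G_\nu}\dd\sigma .
\]
Here $\nu$ is the normal, $\eps^\pm$ are the adjacent permittivities, and $D$ and $G$ are the electric displacements of the solution and of the dual solution. The second goal is to show that Li's rule removes this term on axis-parallel interfaces, and to bound what remains. The third is to prove that it does not remove the term on other interfaces, for generic contrast.

Several tools are borrowed. The profiles of Section \ref{s:asy} are a variant of two-scale convergence \cite{Ng, Al}. The reformulation of Li's rule in Section \ref{s:dp} resembles the enhanced strain method \cite{SR}. The explicit formulas rest on the spectral theory of the finite Hilbert transform \cite{KP} and on the normal form of two projections \cite{Ha}.

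The paper is organized as follows. Sections \ref{s:pf} and \ref{s:bvp} introduce the model and its variational form. Section \ref{s:dp} describes the discrete problem and proves the stability estimate needed later. Section \ref{s:asy} contains the main results and their proofs. Section \ref{s:ex} verifies the regularity hypothesis for common structures and derives the lower bounds. Section \ref{s:c} lists some remaining questions.

\section{Problem formulation}\label{s:pf}

Write $x=(x',x_3)\in\R^3$. The permittivity $\eps$ is $\Lambda_j$-periodic in $x_j$, $j=1,2$. It equals a constant $\eps_\pm^\infty$ for $\pm x_3>b$, where $\eps_+^\infty>0$ and $\Im\eps_-^\infty\ge0$. We assume that there are $\theta\in\R$ and $c_0>0$ such that
\begin{equation}\label{sector}
\Re(e^{-\ii\theta}\eps)\ge c_0\quad\text{in }\R^3 .
\end{equation}
Any finite collection of dielectrics and absorbing metals satisfies \eqref{sector}. The total electric field solves
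\begin{equation}\label{maxwell}
\curl\curl E-k^2\eps E=0\quad\text{in }\R^3,
\end{equation}
where $k>0$. A plane wave $E^{\rm inc}$ with horizontal wave vector $\alpha\in\R^2$ is incident from above, and $e^{-\ii\alpha\cdot x'}E$ is required to be biperiodic. For $n\in\mathbb Z^2$ let
\[
\alpha_n=\alpha+2\pi(n_1/\Lambda_1,n_2/\Lambda_2),\qquad \beta_n^\pm=(k^2\eps_\pm^\infty-|\alpha_n|^2)^{1/2},\quad \Re\beta_n^\pm,\ \Im\beta_n^\pm\ge0 .
\]
We assume $\beta_n^\pm\ne0$. The radiation condition states that $E-E^{\rm inc}$ in $x_3>b$ and $E$ in $x_3<-b$ are series of the waves $e^{\ii(\alpha_n\cdot x'\pm\beta_n^\pm x_3)}$. Their amplitudes are the Rayleigh coefficients.

Let $\mathbb T=\R^2/(\Lambda_1\mathbb Z\times\Lambda_2\mathbb Z)$, $\Omega=\mathbb T\times(-b,b)$, $\Gamma_\pm=\mathbb T\times\{\pm b\}$ and $\Gamma=\Gamma_+\cup\Gamma_-$. All fields and test functions on $\Omega$ are quasi-periodic in the above sense. The inner product and the norm of $L^2(\Omega)$ are denoted by $(\cdot,\cdot)$ and $\|\cdot\|$. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the truncation parameter.

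The domain $\Omega$ is divided into finitely many Lipschitz domains $\omega_i$, and $\eps$ is constant on each. Let $\Sigma=\Omega\cap\bigcup_i\partial\omega_i$. We assume that a relatively open subset $\Sigma_*\subset\Sigma$ of full area is a $C^2$ surface. Its unit normal $\nu$ points into the domain with the larger index. The space $PH^s$ consists of the functions which belong to $H^s(\omega_i)$ for every $i$. For $s>1/2$ such a function has traces $u^\pm\in L^2(\Sigma)$, where $\nu$ points to the side $+$. We put
\[
[u]=u^+-u^-,\quad \langle u\rangle=\tfrac12(u^++u^-),\quad \delta=[\eps],\quad \kappa=\max(|\nu_1|,|\nu_2|),
\]
and $v_\nu=v\cdot\nu$ for a vector field $v$. If $E\in PH^s$ and $D=\eps E$, then $\nu\times[E]=0$ and $[D_\nu]=0$.

\section{The boundary value problem}\label{s:bvp}

Let $X=H(\curl,\Omega)$. For $v\in X$, let $v_n^\pm\in\mathbb C^2$ be the Fourier coefficients of its tangential trace on $\Gamma_\pm$. The DtN map $\mathscr T$ multiplies $v_n^\pm$ by
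\[
M_n^\pm=\ii\beta_n^\pm I+\ii\alpha_n\alpha_n^\top/\beta_n^\pm .
\]
Define the bounded forms
\[
a_0(u,v)=(\curl u,\curl v)-\int_\Gamma\mathscr Tu\cdot\overline v\dd\sigma,\qquad a(u,v)=a_0(u,v)-k^2(\eps u,v).
\]
The scattering problem is equivalent to finding $E\in X$ such that
\begin{equation}\label{vp}
a(E,v)=f(v):=-2\int_{\Gamma_+}\mathscr TE^{\rm inc}\cdot\overline v\dd\sigma\quad\forall v\in X;
\end{equation}
see \cite{Bao, BL}. We assume throughout that the solution of \eqref{vp} is unique.

Every $v\in X$ has the Helmholtz decomposition $v=u+\nabla\phi$, where $\nabla\phi$ is the $L^2$ projection of $v$ onto $\nabla H^1(\Omega)$. If the constants are quasi-periodic, we take $\phi$ with mean zero. The decomposition acts on each Fourier mode separately. We have $\dv u=0$ in $\Omega$ and $u_3=0$ on $\Gamma$, so reflection across $\Gamma$ and Fourier series give $\|\nabla u\|=\|\curl v\|$. Therefore
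\[
K:X\to Y=L^2(\Omega)^3\times L^2(\Gamma)^3\times L^2(\Gamma),\qquad Kv=(u,u|_\Gamma,\phi|_\Gamma),
\]
is compact.

\begin{lemma}\label{garding}
There are $c,C>0$ such that for all $v=u+\nabla\phi\in X$ and $g\in L^2(\Omega)^3$,
\begin{multline*}
\Re\big\{a_0(v,u-e^{\ii\theta}\nabla\phi)-k^2(\eps(u+g),u-e^{\ii\theta}g)\big\}\\
\ge c\big(\|\curl u\|^2+\|u\|^2+\|g\|^2\big)-C\|Kv\|_Y^2 .
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{sector}, the volume terms are at least $\|\curl u\|^2+k^2c_0\|g\|^2-C\|u\|(\|u\|+\|g\|)$. On $\Gamma_\pm$, the matrix $M_n^\pm$ has the eigenvalue $\ii\beta_n^\pm$ in the direction perpendicular to $\alpha_n$, and the eigenvalue $\mu_n=\ii k^2\eps_\pm^\infty/\beta_n^\pm$ in the direction of $\alpha_n$. We have $\Re(-\ii\beta_n^\pm)\ge0$ and $|\alpha_n|\mu_n\to k^2\eps_\pm^\infty$. For large $|n|$, the real part of the contribution of the $n$th mode is therefore at least a positive constant times
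\[
\Re(e^{-\ii\theta}\mu_n)|\alpha_n|^2|\phi_n|^2-C(|u_n|^2+|\phi_n|^2)\ge-C(|u_n|^2+|\phi_n|^2).
\]
The last bound also holds for the finitely many other modes. Summation and Young's inequality complete the proof.
\end{proof}

Taking $g=\nabla\phi$ shows that $a$ is Fredholm of index zero. Hence \eqref{vp} and its adjoint are well posed.

Let $\ell$ be a linear functional of finitely many of the coefficients $v_n^\pm$. Each component of a Rayleigh coefficient is of the form $\ell(E)$, up to a known additive constant. The dual solution $F\in X$ is defined by
\begin{equation}\label{dual}
a(v,F)=\ell(v)\quad\forall v\in X,
\end{equation}
and we put $G=\overline\eps F$. The matrices $M_n^\pm$ are symmetric, invertible and even in $\alpha_n$. Thus $\overline F$ is the total field, with $-\alpha$ in place of $\alpha$, generated by finitely many incoming modes from above and below. In particular, $\overline F$ extends to a solution of \eqref{maxwell}.

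\section{The discrete problem}\label{s:dp}

For $N>0$, let $P_j$ be the orthogonal projection in $L^2(\Omega)$ onto the modes with $2\pi|n_j|/\Lambda_j\le N$. Put
\[
P=P_1P_2,\qquad Q_j=I-P_j,\qquad Q=I-P,\qquad X_N=PX .
\]
Note that $a_0(Pu,v)=a_0(u,Pv)$. The Fourier modal method seeks $E_N\in X_N$ such that
\begin{equation}\label{fmm}
a_0(E_N,v)-k^2(\eps_NE_N,v)=f(v)\quad\forall v\in X_N .
\end{equation}
Laurent's rule is $\eps_Nv=P\eps v$. Li's rule \cite{Li97} is
\[
\eps_Nv=\big(P_2(P_1\eps^{-1}P_1)^{-1}v_1,\ P_1(P_2\eps^{-1}P_2)^{-1}v_2,\ P\eps v_3\big).
\]
The inverses are taken on $\ran P_j$ and exist by \eqref{sector}. Problem \eqref{fmm} is a finite system of ordinary differential equations in $x_3$, closed by the truncated DtN map. For a stack of layers with vertical walls, it is the system which the usual algorithm solves by diagonalization. In general we regard it as solved exactly, so no slicing error is included.

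Both rules can be written as Galerkin methods on a larger space. Define the orthogonal projections
\[
S=0\ \text{(Laurent)},\qquad S=\diag(Q_1,Q_2,0)\ \text{(Li)},\qquad R=Q-S.
\]
Let $\widehat X_N=X_N\oplus\ran S$, with $\|v\|_N^2=\|v\|^2+\|\curl Pv\|^2$ and
\[
a_N(u,v)=a_0(Pu,Pv)-k^2(\eps u,v).
\]
Given $v\in X_N$, the Lax--Milgram lemma yields a unique $z\in\ran S$ with $S\eps(v+z)=0$. We claim that $P\eps(v+z)=\eps_Nv$. This is clear for Laurent's rule and for the third component. For Li's rule and $j=1,2$, the function $d=\eps(v_j+z_j)$ lies in $\ran P_j$ and satisfies $P_j\eps^{-1}d=v_j$, which proves the claim. Consequently \eqref{fmm} is equivalent to $E_N=P\widehat E_N$, where $\widehat E_N\in\widehat X_N$ solves
\begin{equation}\label{fmm2}
a_N(\widehat E_N,v)=f(Pv)\quad\forall v\in\widehat X_N .
\end{equation}
The definitions give the identity
\begin{equation}\label{comm}
a(Pv,p)=a_N(v,Pp)+k^2(v,\overline\eps Pp-P\overline\eps p),\qquad v\in\widehat X_N,\ p\in X .
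\end{equation}

\begin{lemma}\label{stab}
For sufficiently large $N$, problem \eqref{fmm2} has a unique solution, and
\[
\|v\|_N\lesssim \mathcal N(v):=\sup_{0\ne v'\in\widehat X_N}\frac{|a_N(v,v')|}{\|v'\|_N}\quad\forall v\in\widehat X_N .
\]
\end{lemma}

\begin{proof}
Write $Pv=u+\nabla\phi$ and $g=\nabla\phi+Sv$. The map $v=u+g\mapsto u-e^{\ii\theta}g$ is a bijective isometry of $\widehat X_N$. By Lemma \ref{garding}, $a_N$ is Fredholm of index zero and
\begin{equation}\label{g2}
\|v\|_N^2\lesssim \mathcal N(v)\|v\|_N+\|KPv\|_Y^2 .
\end{equation}
Let $p\in X$ solve the dual problem $a(\cdot,p)=(K\,\cdot,KPv)_Y$. The map $KPv\mapsto p$ is the restriction of a compact operator from $Y$ to $X$ which does not depend on $N$. The operators $\overline\eps P-P\overline\eps$ are uniformly bounded on $L^2$ and tend strongly to zero. Hence $\|\overline\eps Pp-P\overline\eps p\|\le\eta_N\|KPv\|_Y$ with $\eta_N\to0$ independent of $v$. By \eqref{comm},
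\[
\|KPv\|_Y^2=a(Pv,p)\lesssim\big(\mathcal N(v)+\eta_N\|v\|_N\big)\|KPv\|_Y .
\]
We insert this in \eqref{g2} and absorb the term containing $\eta_N$.
\end{proof}

\section{The asymptotic error analysis}\label{s:asy}

We first describe a problem on the real line attached to a point $\sigma\in\Sigma_*$. Let $\hat u(\xi)=\int u(t)e^{-\ii\xi t}\dd t$. Let $\Pi_j$ be the projection in $L^2(\R)$ onto the frequencies with $|\nu_j\xi|\le1$, and let $\Pi=\Pi_1\Pi_2$. Denote the Heaviside function by $h$, and define
\[
\eps_0=\eps^-+\delta h,\qquad \hat q=\frac{1_{\{\kappa|\xi|>1\}}}{\ii\xi},\qquad \hat q_j=\frac{1_{\{|\nu_j\xi|>1\}}}{\ii\xi}.
\]
Then $\|q\|^2_{L^2(\R)}=\kappa/\pi$ and $(q_j,q)_{L^2(\R)}=|\nu_j|/\pi$. Let $S_0=0$ for Laurent's rule and $S_0=\diag(I-\Pi_1,I-\Pi_2,0)$ for Li's rule. Put
\[
V=\{\nu u:u\in\ran\Pi\}\oplus\ran S_0\subset L^2(\R)^3,
\]
\[
p_E=([D]-\eps_0[E])q,\qquad p_F=([G]-\overline{\eps_0}[F])q .
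\]
By \eqref{sector} there is a unique $w\in V$ such that
\begin{equation}\label{cell}
(\eps_0w,v)_{L^2(\R)}=(p_E,v)_{L^2(\R)}\quad\forall v\in V .
\end{equation}
The error density is
\begin{equation}\label{density}
\mathfrak d(\sigma)=([E]q+w,\,p_F)_{L^2(\R)} .
\end{equation}
It is bilinear in $E^-(\sigma)$ and $\overline{F^-(\sigma)}$, with bounded coefficients that depend only on $\nu$ and $\eps^\pm$.

We can now state the main results.

\begin{theorem}\label{main}
Let $E$, $F$ and $E_N$ solve \eqref{vp}, \eqref{dual} and \eqref{fmm}. Assume that $E,F\in PH^s$ for some $s>1/2$. Then, for either rule,
\begin{equation}\label{law}
\lim_{N\to\infty}N\,\ell(E-E_N)=k^2\int_\Sigma\mathfrak d\dd\sigma .
\end{equation}
The density has the following properties.
\begin{enumerate}
\item[(i)] For Laurent's rule, with the principal branch of the logarithm,
\[
\mathfrak d=-\frac\kappa\pi\Big(\frac1{\eps^-}-\frac1{\eps^+}\Big)\log\frac{\eps^+}{\eps^-}\;D_\nu\overline{G_\nu}.
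\]
\item[(ii)] For Li's rule, at a point where $\nu_2=0$,
\[
\mathfrak d=\frac{|\nu_1|\delta^2}{\pi}\,\big\langle\eps(E_1\overline{F_1}-E_\nu\overline{F_\nu})\big\rangle\int_0^1\frac{{\rm d}r}{\eps^+\eps^-+\nu_3^2\delta^2r(1-r)} .
\]
The same formula holds with the indices $1$ and $2$ exchanged. In particular, $\mathfrak d=0$ wherever $\nu$ is parallel to a coordinate axis.
\item[(iii)] For Li's rule and any $\nu$, as $\delta\to0$,
\[
\mathfrak d=\frac{\delta^2}{\pi\eps^-}\Big(|\nu_1|E_1^-\overline{F_1^-}+|\nu_2|E_2^-\overline{F_2^-}-\kappa E_\nu^-\overline{F_\nu^-}\Big)+O(|\delta|^3|E^-||F^-|).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{box}
Let the $\omega_i$ be the cells of a tensor product grid parallel to the axes, and let $E,F\in PH^s$ with $1/2<s<1$. Then Li's rule satisfies $|\ell(E-E_N)|\lesssim N^{-2s}$.
\end{theorem}

Theorem \ref{main} justifies Richardson extrapolation, since it gives
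\[
2\ell(E_{2N})-\ell(E_N)=\ell(E)+o(N^{-1}).
\]
When the limit in \eqref{law} is not zero, $2\ell(E_{2N}-E_N)$ is an asymptotically exact a posteriori estimate of $\ell(E-E_N)$.

The rest of the section contains the proofs. We may assume $s<1$, and $N$ is always sufficiently large. Set
\begin{gather*}
w_N=PE-\widehat E_N\in\widehat X_N,\\
p_N=\eps PE-PD=QD-\eps QE,\qquad p_N^*=\overline\eps PF-PG=QG-\overline\eps QF .
\end{gather*}
The first lemma represents the error as a product.

\begin{lemma}\label{repr}
We have
\begin{gather}
a_N(w_N,v)=-k^2(p_N,v)\quad\forall v\in\widehat X_N,\label{erreq}\\
\ell(E-E_N)=k^2(QE+w_N,\,p_N^*).\label{errid}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{fmm2} and \eqref{vp}, $a_N(w_N,v)=a_N(PE,v)-a(E,Pv)$. This gives \eqref{erreq}. Since $\ell(QE)=0$, it follows from \eqref{dual}, \eqref{comm} and \eqref{erreq} that
\[
\ell(E-E_N)=a(Pw_N,F)=-k^2(p_N,PF)+k^2(w_N,p_N^*).
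\]
Finally, $-(p_N,PF)=(QE,\overline\eps PF)=(QE,p_N^*)$.
\end{proof}

We will show that both factors in \eqref{errid} are $O(N^{-1/2})$, and that the second concentrates within a distance of order $1/N$ from $\Sigma$. Let $\mathcal H=L^2(\Sigma\times\R)$ and $\mathcal C=C_c^1(\Sigma_*\times\R)$. For bounded $g$ with compact support in $\Sigma_*\times\R$, define
\[
(J_Ng)(\sigma+t\nu(\sigma)/N)=N^{1/2}g(\sigma,t),
\]
and let $J_Ng=0$ away from $\Sigma$. The normal coordinates have Jacobian $1+O(1/N)$ on the support, so $(J_Ng,J_Ng')\to(g,g')_{\mathcal H}$.

A bounded sequence $u_N$ in $L^2(\Omega)$ has the \emph{weak profile} $u_0\in\mathcal H$ if $(u_N,J_Ng)\to(u_0,g)_{\mathcal H}$ for all $g\in\mathcal C$. The profile is \emph{strong} if also $\|u_N\|\to\|u_0\|_{\mathcal H}$. In that case $\|u_N-J_Ng\|\to\|u_0-g\|_{\mathcal H}$ for all $g\in\mathcal C$. Vector fields are treated componentwise. The density of $\mathcal C$ in $\mathcal H$ gives three facts.
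\begin{enumerate}
\item[(P1)] Every bounded sequence has a subsequence with a weak profile.
\item[(P2)] If $u_N$ has the weak profile $u_0$ and $v_N$ has the strong profile $v_0$, then $(u_N,v_N)\to(u_0,v_0)_{\mathcal H}$.
\item[(P3)] Strong profiles are preserved by linear combinations and by approximations that are uniform for large $N$. By (P2) and dominated convergence, they are also preserved by integration over a parameter when the norms have an integrable majorant.
\end{enumerate}
We say that uniformly bounded operators $A_N$ have the \emph{limit} $A$, a bounded operator on $\mathcal H$, if $A_NJ_Ng$ has the strong profile $Ag$ for each $g\in\mathcal C$. Then $A_N$ acts on strong profiles as $A$. If the adjoints have the limit $A^*$, the same holds for weak profiles by (P2).

\begin{lemma}\label{limits}
The operators $\eps$, $\overline\eps$ and $P_j$ have the limits $\eps_0$, $\overline{\eps_0}$ and $\Pi_j$. For $g\in\mathcal C$ and $i=1,2,3$, the sequence $N^{-1}\partial_iJ_Ng$ has the strong profile $\nu_i\partial_tg$.
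\end{lemma}

\begin{proof}
We have $\eps J_Ng=J_N(\eps_0g)$. The last assertion follows from the chain rule, because the gradient of the signed distance to $\Sigma_*$ is $\nu$.

Fix $j\in\{1,2\}$ and let $T_yu(x)=u(x-ye_j/N)$ for $y\in\R$. Near the support of $J_Ng$, this translation changes $\sigma$ by $O(1/N)$ and $t$ by $-\nu_jy+O(1/N)$. Thus $T_y$ has the limit $g\mapsto g(\sigma,t-\nu_jy)$. For $m\in C_c^\infty(\R)$, with inverse Fourier transform $\check m$, the Fourier multiplier with symbol $m(\xi_j/N)$ is
\[
m_N=\int_\R\check m(y)T_y\dd y .
\]
By (P3), its limit is the multiplier in $t$ with symbol $m(\nu_j\xi)$.

Choose $0\le m^\pm\le1$ in $C_c^\infty(\R)$ such that $m^-$ is supported in $(-1,1)$, $m^+=1$ near $[-1,1]$, and $m^+-m^-$ is supported within a distance $\eta$ of $\{\pm1\}$. For large $N$, the symbol of $P_j$ lies between those of $m_N^-$ and $m_N^+$. Hence
\[
\limsup_{N\to\infty}\|(P_j-m_N^-)J_Ng\|\le\|(m^+-m^-)(\nu_j\xi)g\|_{\mathcal H}.
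\]
As $\eta\to0$, the right side tends to zero and $m^-(\nu_j\xi)g\to\Pi_jg$, both by dominated convergence. Now (P3) applies.
\end{proof}

\begin{lemma}\label{tails}
If $u\in PH^s$, then $N^{1/2}Qu$ has the strong profile $[u]q$.
\end{lemma}

\begin{proof}
We keep the notation $T_y$ and first show that
\begin{equation}\label{nik}
N\|u-T_yu\|^2\lesssim|y|\,\|u\|_{PH^s}^2 .
\end{equation}
It suffices to consider small $|y|/N$ and $u=1_\omega v$, where $\omega$ is one of the $\omega_i$ and $v\in H^s(\mathbb T\times\R)$. Then
\[
u-T_yu=1_\omega(v-T_yv)+(1_\omega-T_y1_\omega)T_yv .
\]
The first term has norm $\lesssim(|y|/N)^s\|v\|_{H^s}$. The squared norm of the second is at most the integral of $|v|^2$ over the $|y|/N$-neighborhood of $\partial\omega$. This is $\lesssim(|y|/N)\|v\|^2_{H^s}$, by the trace theorem on translates of the Lipschitz graphs that cover $\partial\omega$.

Next we claim that $N^{1/2}(u-T_yu)$ has the strong profile
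\begin{equation}\label{dq}
[u](\sigma)\big(h(t)-h(t-\nu_jy)\big).
\end{equation}
By \eqref{nik}, the trace theorem and (P3), we may assume that $u$ is smooth up to the boundary of each $\omega_i$. Then $u-T_yu=O(1/N)$ at every $x$ for which the segment from $x$ to $x-ye_j/N$ misses $\Sigma$. Choose a compact set $\Sigma'\subset\Sigma_*$ such that $\Sigma\setminus\Sigma'$ has area less than $\eta$. The points whose segment meets $\Sigma\setminus\Sigma'$ fill a volume of at most $\eta|y|/N$. They contribute $O(\eta)$ to $N\|u-T_yu\|^2$. Near $\Sigma'$ we use normal coordinates. There $u-T_yu$ equals \eqref{dq} up to $O(1/N)$, except when $|t-\nu_jy|\lesssim1/N$. Letting $N\to\infty$ and then $\eta\to0$ proves the claim.

Let $m\in C_c^\infty(-1,1)$ with $m(0)=1$, and integrate against $\check m(y)$. By \eqref{nik} and (P3), $N^{1/2}(u-m_Nu)$ has a strong profile whose Fourier transform is $[u](1-m(\nu_j\xi))/(\ii\xi)$. Since $Q_jm_N=0$ for large $N$, Lemma \ref{limits} shows that $N^{1/2}Q_ju$ has the strong profile $[u]q_j$. The result follows from $Q=Q_1+P_1Q_2$ and $q=q_1+\Pi_1q_2$.
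\end{proof}

By Lemmas \ref{limits} and \ref{tails}, $N^{1/2}p_N$ and $N^{1/2}p_N^*$ have the strong profiles $p_E$ and $p_F$. It remains to find the profile of $w_N$.

\begin{lemma}\label{weak}
The sequence $N^{1/2}w_N$ has the weak profile $w$ defined by \eqref{cell}.
\end{lemma}

\begin{proof}
Lemma \ref{stab} and \eqref{erreq} give $\|w_N\|_N\lesssim\|p_N\|\lesssim N^{-1/2}$. Let $w_0$ be the weak profile of a subsequence of $N^{1/2}w_N$. Since $w_N=Pw_N+Sw_N$, we have $w_0=\Pi w_0+S_0w_0$. For $g\in\mathcal C^3$,
\[
(N^{1/2}Pw_N,N^{-1}\curl J_Ng)=N^{-1/2}(\curl Pw_N,J_Ng)\to0 .
\]
By Lemma \ref{limits} and (P2), $(\Pi w_0,\nu\times\partial_tg)_{\mathcal H}=0$. The set $\partial_t\mathcal C$ is dense in $\mathcal H$, because an element of $\mathcal H$ which is constant in $t$ vanishes. Hence $\nu\times\Pi w_0=0$, and $w_0(\sigma,\cdot)\in V$ for almost every $\sigma$.

For $g\in\mathcal C$ and $g'\in\mathcal C^3$, take
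\[
v=N^{-1}\nabla PJ_Ng+SJ_Ng'
\]
in \eqref{erreq}. The field $Pv$ is a gradient and vanishes near $\Gamma$. Therefore $a_0(Pw_N,Pv)=0$ and $(\eps w_N,v)=(p_N,v)$. The sequence $v$ has the strong profile $v_0=\nu\Pi\partial_tg+S_0g'$, so
\[
(\eps_0w_0,v_0)_{\mathcal H}=(p_E,v_0)_{\mathcal H}.
\]
Such $v_0$ are dense among the fields in $\mathcal H^3$ which lie in $V$ for almost every $\sigma$. Thus $w_0$ solves \eqref{cell} almost everywhere. The limit does not depend on the subsequence, and (P1) completes the proof.
\end{proof}

To evaluate the density, we diagonalize the pair of projections $\Pi$ and $h$.

\begin{lemma}\label{model}
Let $\kappa=1$ and $\rho=(r(1-r))^{1/2}$. There is a closed subspace of $L^2(\R)$ which contains $q$, is invariant under $\Pi$ and $h$, and is unitarily equivalent to $L^2((0,1),{\rm d}r/\pi)^2$ in such a way that
\[
\Pi=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad h=\begin{bmatrix}r&\rho\\ \rho&1-r\end{bmatrix},\qquad q=\begin{bmatrix}0\\1\end{bmatrix}.
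\]
\end{lemma}

\begin{proof}
Let $Z=(I-\Pi)h(I-\Pi)$ on $\ran(I-\Pi)$, so that $0\le Z\le I$. We first compute the spectral measure of $Z$ at $q$. For $\beta>0$ let $\gamma=e^{2\pi\beta}-1$ and
\[
W(\xi)=\Big(\frac{\xi-1}{\xi+1}\Big)^{\ii\beta},\qquad \xi\in\mathbb C\setminus[-1,1].
\]
This function is bounded and holomorphic. On $(-1,1)$ its boundary values are $W(\xi\pm\ii0)=e^{\mp\pi\beta}((1-\xi)/(1+\xi))^{\ii\beta}$. Define
\[
\hat v_+=\frac{1-e^{-\pi\beta}W(\xi-\ii0)}{\ii\gamma\xi},\qquad
\hat v_-=-\frac{1-e^{\pi\beta}W(\xi+\ii0)}{\ii\gamma\xi}.
\]
Both numerators vanish at $\xi=0$. Thus $\hat v_+$ and $\hat v_-$ belong to the Hardy spaces of the lower and the upper half plane, and $v_\pm$ is supported in $\pm t\ge0$. Let $v=v_++v_-$. On $|\xi|<1$ we have $\hat v=0$. On $|\xi|>1$ we have
\[
(1+\gamma)\hat v_++\hat v_-=\frac1{\ii\xi},\qquad \hat v=\frac{2\sinh(\pi\beta)W}{\ii\gamma\xi}.
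\]
Hence $v=(I+\gamma Z)^{-1}q$. The substitution $y=1/\xi$ and Euler's beta integral give
\[
(v,q)_{L^2(\R)}=\frac{\sinh\pi\beta}{\pi\gamma}\int_{-1}^1\Big(\frac{1-y}{1+y}\Big)^{\ii\beta}{\rm d}y=\frac{2\beta}{\gamma}=\frac1\pi\int_0^1\frac{{\rm d}r}{1+\gamma r}.
\]
This holds for all $\gamma>0$. By uniqueness of the Stieltjes transform, the spectral measure of $Z$ at $q$ is ${\rm d}r/\pi$ on $(0,1)$. The same is then true of $I-Z$.

Let $L=\Pi h(I-\Pi)$. The relation $h^2=h$ gives $L^*L=Z(I-Z)$ and $\Pi hL=L(I-Z)$. In terms of the functional calculus of $I-Z$, define
\[
(f_1,f_2)\mapsto L\,(f_1/\rho)(I-Z)\,q+f_2(I-Z)\,q
\]
for bounded $f_1,f_2$ with compact support in $(0,1)$. The two relations show that this map extends to an isometry with the stated properties.
\end{proof}

We are ready to prove Theorem \ref{main}.

\begin{proof}
By Lemmas \ref{tails} and \ref{weak}, $N^{1/2}(QE+w_N)$ has the weak profile $[E]q+w$. The sequence $N^{1/2}p_N^*$ has the strong profile $p_F$. So \eqref{law} follows from \eqref{errid} and (P2).

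For (i) and (ii) we may assume $\kappa>0$ and $\delta\neq0$, since otherwise $\mathfrak d=0$. The substitution $t\mapsto\kappa t$ reduces the cutoff to $|\xi|\le1$ and multiplies inner products by $\kappa$. In both cases, the projection onto $V$ is expressed through $\Pi$ and constant matrices. By uniqueness, the components of $w$ lie in the subspace of Lemma \ref{model}. There
\[
\eps_0=\begin{bmatrix}A&\delta\rho\\ \delta\rho&B\end{bmatrix},\quad A=\eps^-+\delta r,\quad B=\eps^+-\delta r,\quad AB-\delta^2\rho^2=\eps^+\eps^- .
\]
The transmission conditions give $[E]=J\nu$ and $\overline{[F]}=J'\nu$, where
\[
J=-\frac{\delta D_\nu}{\eps^+\eps^-},\qquad J'=-\frac{\delta\overline{G_\nu}}{\eps^+\eps^-},
\]
while $[D]$ and $[G]$ are tangential.

For Laurent's rule, $w=\nu\,(u,0)^\top$ with $Au=-\delta\rho J$. Hence
\[
\mathfrak d=\frac\kappa\pi\int_0^1\Big(-B+\frac{\delta^2\rho^2}{A}\Big)JJ'\dd r=-\frac\kappa\pi\,\eps^+\eps^-JJ'\int_0^1\frac{{\rm d}r}{A},
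\]
which is (i).

For Li's rule with $\nu_2=0$, we have $\kappa=|\nu_1|$, $\Pi_1=\Pi$ and $\Pi_2=I$. Thus $w=\nu\,(u,0)^\top+e_1(0,z)^\top$. Put
\[
T=[D_1]=\delta\big(E_1^\pm-\nu_1D_\nu/\eps^\pm\big),\qquad T'=\overline{[G_1]}=\delta\big(\overline{F_1^\pm}-\nu_1\overline{G_\nu}/\eps^\pm\big).
\]
Equation \eqref{cell} becomes
\[
\begin{bmatrix}A&\nu_1\delta\rho\\ \nu_1\delta\rho&B\end{bmatrix}\begin{bmatrix}u\\z\end{bmatrix}=\begin{bmatrix}-\delta\rho J\\ T-\nu_1BJ\end{bmatrix}.
\]
The determinant is $\Theta=\eps^+\eps^-+\nu_3^2\delta^2\rho^2$, and it does not vanish by \eqref{sector}. Solving the system gives
\begin{align*}
\mathfrak d&=\frac\kappa\pi\int_0^1\big(-BJJ'-\delta\rho J'u+(T'-\nu_1BJ')z\big)\dd r\\
&=\frac\kappa\pi\int_0^1\frac{ATT'-\nu_1\eps^+\eps^-(JT'+TJ')-\nu_3^2\eps^+\eps^-BJJ'}{\Theta}\dd r .
\end{align*}
The substitution $r\mapsto1-r$ preserves $\Theta$ and exchanges $A$ and $B$. So both may be replaced by $\langle\eps\rangle$. The numerator then equals $\delta^2\langle\eps(E_1\overline{F_1}-E_\nu\overline{F_\nu})\rangle$, which proves (ii).

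For (iii), observe that $p_E=\delta E^\mp q$ and $p_F=\overline\delta F^\mp q$ for $\pm t>0$. The orthogonal projection of $E^-q$ onto $V$ is $(E_1^-q_1,E_2^-q_2,0)$. Up to terms of order $\delta^2$, we therefore have
\[
w=\frac{\delta}{\eps^-}(E_1^-q_1,E_2^-q_2,0),\qquad [E]=-\frac\delta{\eps^-}E_\nu^-\nu,\qquad p_F=\overline\delta F^-q .
\]
Inserting these in \eqref{density} completes the proof.
\end{proof}

For Theorem \ref{box} we need sharper bounds on the components which are continuous in the direction of truncation.

\begin{lemma}\label{neg}
Under the hypotheses of Theorem \ref{box}, let $U$ be one of $D_1,E_2,E_3$, and let $v\in PH^s$. Then
\[
\|Q_1U\|\lesssim N^{-s},\quad \|Q_1Q_2v\|\lesssim N^{-s}\|v\|_{PH^s},\quad |(Q_1U,v)|\lesssim N^{-2s}\|v\|_{PH^s}.
\]
The same holds with the indices $1$ and $2$ exchanged.
\end{lemma}

\begin{proof}
We use three facts about functions on an interval with values in a Hilbert space \cite[Section 1.4]{Gr}. For $0\le r<1/2$, a piecewise $H^r$ function is in $H^r$. For $1/2<r<1$, this is true if its one-sided traces agree. For $0<r<1/2$, differentiation maps $H^{1-r}$ boundedly into $H^{-r}=(H^r)'$.

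The components $D_j$ and $E_i$, $i\ne j$, do not jump across the planes $x_j={\rm const}$. In particular, $U$ has $s$ derivatives in $x_1$, which gives the first bound.

Let $\Omega'=(0,\Lambda_2)\times(-b,b)$, and let $v_m$ denote the $m$th Fourier coefficient in $x_1$. Fix $r$ with $\max(1-s,s-\frac12)<r<\frac12$. On each cell, $H^s$ embeds in $H^{s-r}_{x_1}(H^r_{x_2,x_3})$. Both exponents are less than $1/2$, so
\begin{equation}\label{mix1}
\sum_m(1+|m|)^{2(s-r)}\|v_m\|^2_{H^r(\Omega')}\lesssim\|v\|^2_{PH^s}.
\end{equation}
Since $\|Q_2v_m\|_{L^2(\Omega')}\lesssim N^{-r}\|v_m\|_{H^r(\Omega')}$, the second bound follows.

Let $j\in\{2,3\}$, and suppose that $u\in PH^s$ does not jump across the planes $x_j={\rm const}$. On each cell, $H^s$ embeds in $H^{s+r-1}_{x_1}(H^{1-r}_{x_j}(L^2))$, where $0<s+r-1<1/2$. Hence
\[
\sum_m(1+|m|)^{2(s+r-1)}\|\partial_ju_m\|^2_{H^{-r}(\Omega')}<\infty .
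\]
We apply this to the right sides of
\begin{gather*}
\partial_1D_1=-\partial_2D_2-\partial_3D_3,\\
\partial_1E_2=\partial_2E_1+(\curl E)_3,\qquad \partial_1E_3=\partial_3E_1-(\curl E)_2 .
\end{gather*}
Here $\curl E\in H^1_{\rm loc}(\R^3)$, since it is divergence free and its curl is locally in $L^2$. We obtain
\begin{equation}\label{mix2}
\sum_m(1+|m|)^{2(s+r)}\|U_m\|^2_{H^{-r}(\Omega')}<\infty .
\end{equation}
The third bound follows from \eqref{mix1}, \eqref{mix2} and the Cauchy--Schwarz inequality.
\end{proof}

We now prove Theorem \ref{box}.

\begin{proof}
For Li's rule,
\[
RE=(P_1Q_2E_1,\ P_2Q_1E_2,\ QE_3),\qquad SD=(Q_1D_1,\ Q_2D_2,\ 0).
\]
Lemma \ref{neg}, applied to $E$ and to $\overline F$, gives
\[
\|RE\|+\|SD\|+\|RF\|+\|SG\|\lesssim N^{-s}.
\]
By \eqref{erreq}, $a_N(w_N+SE,v)=k^2(\eps RE-SD,v)$ for all $v\in\widehat X_N$. Lemma \ref{stab} then shows that
\[
e=QE+w_N=RE+(w_N+SE)
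\]
satisfies $\|e\|\lesssim N^{-s}$. Moreover $Re=RE$. Since $e=E-\widehat E_N$ and $S\eps\widehat E_N=0$, we also have $S\eps e=SD$. Thus \eqref{errid} becomes
\[
k^{-2}\ell(E-E_N)=(RE,G)-(SD,F)+(e,SG)-(\eps e,RF).
\]
The last two terms are $O(N^{-2s})$. In the first two we write $P_1Q_2=Q_2-Q_1Q_2$, $P_2Q_1=Q_1-Q_1Q_2$ and $Q=Q_1+Q_2-Q_1Q_2$. Each resulting term is either of the form $(Q_jU,v)$ treated in Lemma \ref{neg}, or of the form $(Q_1Q_2E_i,Q_1Q_2G_i)$. All of them are $O(N^{-2s})$.
\end{proof}

\section{Examples}\label{s:ex}

In this section we verify the regularity hypothesis for two classes of structures, and we show that the first-order term is actually present.

\subsection{Regularity}

Consider the following two cases.
\begin{enumerate}
\item[(a)] The interfaces are disjoint closed $C^2$ surfaces in $\mathbb T\times\R$, and $\eps$ satisfies \eqref{sector}.
\item[(b)] The permittivity is positive. Near each point, a $C^2$ change of variables with orthogonal differential at that point makes $\eps$ constant on each octant. Around each coordinate half-axis, two adjacent quadrants carry the same value.
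\end{enumerate}
Case (a) includes sinusoidal gratings and arrays of spheres or wires, whether dielectric or metallic. Case (b) includes rectangular, circular and elliptic dielectric pillars or holes on a substrate.

For (b) we use a theorem of Costabel, Dauge and Nicaise \cite{CDN}. Let $\eps>0$ be piecewise constant on a polyhedral partition of a polyhedron $O$, and let $1/2<s<1$. Suppose that the Dirichlet transmission problem for $\dv(\eps\nabla\cdot)$ has no edge exponent in $(0,s]$ and no corner exponent in $(-1/2,s-1/2]$. Then its $H_0^1(O)$ solution is piecewise $H^{1+s}$ whenever the volume data are piecewise $H^{s-1}$ and the conormal jumps are in $H^{s-1/2}$ on each face. The corner exponents above $-1/2$ form a discrete set of positive numbers.

\begin{proposition}\label{reg}
In cases {\rm(a)} and {\rm(b)} there is $s>1/2$ such that every quasi-periodic solution $E\in H_{\rm loc}(\curl,\R^3)$ of \eqref{maxwell} belongs to $PH^s$. Its norm is bounded by the $H(\curl)$ norm on a neighborhood of $\overline\Omega$. The bound is uniform under small complex perturbations of the values of $\eps$.
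\end{proposition}

\begin{proof}
Let $\chi$ be a smooth cutoff supported near a given point. The Helmholtz decomposition in $\R^3$ gives $\chi E=u+\nabla\phi$ with $u\in H^1$. After multiplying $\phi$ by a second cutoff, equal to one near the support of $\chi$, we may assume that $u$ and $\phi$ are in $H^1$ and supported near the point. Since $\dv(\eps\chi E)=\eps\nabla\chi\cdot E\in L^2$, we obtain $\dv(\eps\nabla\phi)=\dv g$ with $g$ piecewise $H^1$.

In case (a), the operator $-\dv(e^{-\ii\theta}\eps\nabla\cdot)$ is strongly elliptic. The difference quotient estimate at a smooth interface \cite[Chapter 4]{Mc} shows that $\phi$ is piecewise $H^2$, with a bound that is locally uniform in $\eps$.

In case (b), a change of variables and a dilation lead to $\dv(\eps\mathcal A\nabla\phi)=\dv g$ in $O=(-1,1)^3$, with a new piecewise $H^1$ field $g$. Here $\eps$ is constant on the octants, and $\|\mathcal A-I\|_{C^1}$ is as small as we wish if the neighborhood is chosen small. Consider an interior edge with adjacent values $\eps_1,\dots,\eps_4$ in cyclic order. Multiplying the four transfer matrices in the angular variable shows that its exponents $\lambda$ satisfy $\sin(\pi\lambda/2)=0$ or
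\begin{equation}\label{edge}
\cos^2\frac{\pi\lambda}2=\frac{(\eps_1\eps_3-\eps_2\eps_4)^2}{(\eps_1+\eps_2)(\eps_2+\eps_3)(\eps_3+\eps_4)(\eps_4+\eps_1)} .
\end{equation}
If $\eps_3=\eps_4$, the right side is
\[
\frac{\eps_3(\eps_1-\eps_2)^2}{2(\eps_1+\eps_2)(\eps_1+\eps_3)(\eps_2+\eps_3)}<\frac12 .
\]
So all positive exponents exceed $1/2$. The edges on $\partial O$ have integer exponents.

Let $\mathcal Gg=\nabla\psi$, where $\psi\in H_0^1(O)$ solves $\dv(\eps\nabla\psi)=\dv g$. By the quoted theorem, $\mathcal G$ is bounded on piecewise $H^s$ fields for some $s\in(1/2,1)$. It is also bounded on $L^2$. The equation
\[
\nabla\phi=\mathcal G\big(g+\eps(I-\mathcal A)\nabla\phi\big)
\]
is solved by a Neumann series that converges in both spaces. Hence $\nabla\phi$ is $H^s$ on each octant. A small perturbation of $\eps$ can be included in the same series. Finally, $E$ has no jump across a face between two octants with the same permittivity. Its gradient on their union is therefore in $H^{s-1}$, and $E\in PH^s$.
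\end{proof}

Proposition \ref{reg} applies to both $E$ and $\overline F$. Thus \eqref{law} holds in cases (a) and (b) without any regularity assumption on the fields.

\subsection{Lower bounds}

For lossless structures, the leading term of Laurent's rule has a sign.

\begin{corollary}\label{laurent}
Assume {\rm(a)} or {\rm(b)} with $\eps>0$. Suppose that $\kappa\delta D_\nu$ does not vanish almost everywhere on $\Sigma$. Then for Laurent's rule and large $N$, the error in the vector of propagating Rayleigh coefficients lies between $c/N$ and $C/N$, with $c,C>0$.
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{law}. For the lower bound take
\[
\ell(v)=a(v,E)=\overline{f(v)}-\int_\Gamma(\mathscr T-\mathscr T^*)v\cdot\overline E\dd\sigma .
\]
The matrices $M_n^\pm$ are real and symmetric for the evanescent modes, so $\ell$ involves only propagating modes. Its dual solution is $F=E$, and $G=D$. By Theorem \ref{main}(i), the limit in \eqref{law} is strictly negative.
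\end{proof}

By Theorem \ref{main}(ii), Li's rule has error $o(1/N)$ when all normals are parallel to the axes. The next result is a converse.

\begin{corollary}\label{li}
Let $\eps=1+\tau1_\omega$, where $\overline\omega\subset\Omega$ and the geometry is as in {\rm(a)} or {\rm(b)}. Suppose that the normal of $\partial\omega$ is not parallel to a coordinate axis on a set of positive area. Let $\alpha=0$. Then there is $j\in\{1,2\}$ with the following property. For the incident wave $e_je^{-\ii kx_3}$ and all $\tau\in(-1,\infty)$ outside a discrete set, the problem is well posed, and the error of Li's rule in the $j$th component of the zeroth transmitted order is
\[
c(\tau)N^{-1}+o(N^{-1})\quad\text{with }c(\tau)\ne0 .
\]
In case {\rm(a)} this holds for all $\tau\in\mathbb C\setminus(-\infty,-1]$ outside a discrete set.
\end{corollary}

\begin{proof}
Choose $j$ such that $0<|\nu_j|<1$ on a subset of $\partial\omega$ of positive area. Normalize the functional as $\ell(v)=-2\ii ke^{-\ii kb}\int_{\Gamma_-}v_j\dd\sigma$. At $\tau=0$ the problem is well posed, and $E=F=e_je^{-\ii kx_3}$.

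Condition \eqref{sector} holds for all $\tau\notin(-\infty,-1]$. By Lemma \ref{garding} and the analytic Fredholm theorem, $E$ and $\overline F$ are meromorphic there as functions of $\tau$ with values in $H(\curl,\Omega)$. By the uniform bound in Proposition \ref{reg}, their traces are meromorphic with values in $L^2(\Sigma)$. This holds on a connected complex neighborhood of $(-1,\infty)$, and on the whole slit plane in case (a). The solution of \eqref{cell} depends holomorphically on $\eps^\pm$. Hence the limit $c(\tau)$ in \eqref{law} is meromorphic on the same set. By Theorem \ref{main}(iii),
\begin{equation}\label{born}
c(\tau)=\frac{k^2\tau^2}{\pi}\int_{\partial\omega}|\nu_j|(1-\kappa|\nu_j|)\dd\sigma+O(\tau^3).
\end{equation}
The integral is positive. So $c$ is not identically zero, and its zeros are discrete.
\end{proof}

\emph{Example 1.} Consider a periodic array of rectangular dielectric bars, parallel to the $x_2$-axis, of permittivity $\eps_1$ in a background $\eps_2$. Laurent's rule is exactly of first order unless $D_\nu$ vanishes on the side walls. By \eqref{edge}, the smallest edge exponent $\lambda$ satisfies
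\[
\cos\frac{\pi\lambda}2=\frac{|\eps_1-\eps_2|}{2(\eps_1+\eps_2)},
\]
so $\lambda>2/3$. In the proof of Proposition \ref{reg} there are no interior corners, and the corner exponents on $\partial O$ are at least one. Thus every $s<\lambda$ is admissible, and Li's rule has error $O(N^{-2s})$. For $\eps_1/\eps_2=12$ we have $2\lambda\approx1.44$.

\emph{Example 2.} Consider circular pillars of radius $r_0$ and height $H$ in the setting of Corollary \ref{li}. On the side wall, $\int|\nu_1|\dd\sigma=4r_0H$ and $\int\kappa\nu_1^2\dd\sigma=2\sqrt2\,r_0H$. By Theorem \ref{main}(i) and \eqref{born}, the coefficients of $1/N$ are
\[
-\frac{2\sqrt2}{\pi}k^2\tau^2r_0H\ \ \text{(Laurent)},\qquad \frac{4-2\sqrt2}{\pi}k^2\tau^2r_0H\ \ \text{(Li)},
\]
up to $O(\tau^3)$. At weak contrast, Li's rule reverses the sign of the error and multiplies its size by $\sqrt2-1$, but it does not change the order.

\section{Conclusion}\label{s:c}

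We have identified the first-order error of the Fourier modal method for the three-dimensional Maxwell equations as an integral over the material interfaces. The formula gives the exact order of Laurent's rule and justifies extrapolation in $N$. It also shows that Li's rule gains in order on axis-parallel interfaces and, for generic contrast, only there.

Some questions remain. We have no closed form for the density of Li's rule when $\nu_1\nu_2\ne0$, and we have not proved that the exponent in Theorem \ref{box} is optimal. For metallic structures with edges, the regularity $s>1/2$ is a hypothesis that must be checked in each case. It would also be useful to carry out the same analysis for the normal vector formulations and for elastic gratings.

\end{document}
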